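# Connectedness of cup products for $GL_n$ beyond the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Touzé proved that cup products with Frobenius twists are isomorphisms in low degrees for stable polynomial representations of $GL_n$. We extend this to arbitrary rational twisted factors, in a range of $n$ that is independent of these factors and of the number of twists. The range is attained in characteristic 2. For one twist, we replace Touzé's bound by the exact connectivity for every pair of a Weyl functor and a Schur functor. For $p$-cores we compute the cup product on the first Frobenius kernel in all degrees and all ranks. In particular, for every $p$, the cohomology of this kernel is the coordinate ring of the variety $\{x\in\mathfrak{gl}_n:x^p=0\}$.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$. Put $G=GL_n$, $V=k^n$ and $\mathfrak g=\mathfrak{gl}_n$, and let $G_r$ be the $r$-th Frobenius kernel. Modules are rational. We write $\Delta(\lambda),\nabla(\lambda),L(\lambda)$ for the Weyl, induced and simple modules.

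"Functor" means strict polynomial functor with finite-dimensional values, and $\mathcal P$ is their category. The Weyl, Schur and simple functors are $W_\lambda,S_\lambda,L_\lambda$. The dual of $F$ is $F^\sharp(V)=F(V^*)^*$.

A graded map is *$m$-connected* if it is bijective in degrees $<m$ and injective in degree $m$. Its *connectivity* is the supremum of such $m$. For finite-dimensional modules $M,M'$ we study the cup product
$$\operatorname{Ext}^*_G(M,M')\otimes \operatorname{Ext}^*_G(X^{(r)},Y^{(r)})\longrightarrow \operatorname{Ext}^*_G(M\otimes X^{(r)},M'\otimes Y^{(r)}).\tag{1}$$
Let $\kappa_r(M,M')$ be the infimum of its connectivity over **all** modules $X,Y$. For homogeneous functors $F,F'$, let $c_r(F,F')$ be the corresponding infimum in $\mathcal P$.

### Known results

Touzé [T1] defines $\mathsf i(F,r)$ as the supremum of the $m$ such that $F$ has an injective resolution whose first $m$ terms are summands of sums of functors $S^{\nu_1}\otimes\dots\otimes S^{\nu_l}$ with all $\nu_j<p^r$. Dually, $\mathsf p(F,r)=\mathsf i(F^\sharp,r)$. His main theorem [T1, Theorem 3.6] says that the cup product in $\mathcal P$ is injective and that
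$$c_r(F,F')\ \ge\ t_r(F,F'):=\begin{cases}\mathsf i(F',r)&\deg F<\deg F',\\ \mathsf p(F,r)&\deg F>\deg F',\\ \mathsf p(F,r)+\mathsf i(F',r)&\deg F=\deg F'.\end{cases}\tag{2}$$
Evaluation on $V$ preserves Ext when $n$ is at least the degree [FS, 3.13]. So (2) applies to (1) when $X,Y$ are polynomial and $n\ge\deg F+p^r\deg X$.

Touzé also poses the problem of computing $\mathsf i$ and $\mathsf p$ for standard, costandard and simple objects. Further computations, and orthogonal and symplectic analogues of (2), are in [T2]. Deturck [De] carries the theory over to quantum polynomial functors.

Lemma 1 below shows that (1) for arbitrary $X,Y$ is a question about $G_r$. For $p>n$, the ring $H^*(G_1,k)$ and the groups $H^*(G_1,\nabla(\mu))$ are known [FP, AJ, KLT]. The computation of the ring was extended to odd $p>n/2$ with $p\nmid n$ in [BNPP], with a conjectural answer for smaller $p$. See [B, §§2–3] for a survey, which includes the results in degrees at most 3.

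### New results

Let $\ell(\mu)$ be the number of nonzero parts of a partition $\mu$. Define the *row number* of a nonzero functor by
$$w(F)=\max\{\ell(\mu)-j:\ \operatorname{Ext}^j_{\mathcal P}(L_\mu,F)\ne0\}.$$
Then $0\le w(F)\le\deg F$. Also $w(S_\lambda)=\ell(\lambda)$, since $\operatorname{Ext}^*(L_\mu,S_\lambda)\neq0$ forces $\mu$ to dominate $\lambda$.

**Theorem A.** *Let $F,F'$ be nonzero homogeneous functors, let $r,n\ge1$, and put $s_n=n+1-w(F^\sharp)-w(F')$. For $M=F(V)$ and $M'=F'(V)$,*
$$\min\{\kappa_r(M,M'),\,s_n\}=\min\{c_r(F,F'),\,s_n\}.$$
*In particular, (1) is $\min\{t_r(F,F'),s_n\}$-connected for all rational modules $X,Y$.*

For example, take $M=\Delta(\lambda)$ and $M'=\nabla(\mu)$ with $\lambda,\mu$ partitions. Touzé's isomorphism in a degree $j<t_r$ then holds as soon as $n\ge\ell(\lambda)+\ell(\mu)+j$, whatever $|\lambda|,|\mu|,r,X,Y$ may be.

For a dominant weight $\lambda$, put $\beta(\lambda)=\{\lambda_i+n-i:1\le i\le n\}$ and call its elements *beads*. Suppose $\beta(\lambda)$ and $\beta(\mu)$ have equally many beads in each residue class mod $p$. The *matching* is the unique bijection between them that preserves residues and is increasing on each class. Let $\delta(\lambda,\mu)$ be its number of inversions, and put $\delta(\lambda,\mu)=\infty$ if there is no matching. For partitions, $\delta$ does not depend on $n\ge\ell(\lambda),\ell(\mu)$.

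Let $\operatorname{leg}(\lambda)$ be the least leg length of a hook of length $p$ in the partition $\lambda$. It is $\infty$ if $\lambda$ is a $p$-core.

**Theorem B.** *Let $n$ and $p$ be arbitrary.*

1. *For dominant weights $\lambda,\mu$, the group $\operatorname{Ext}^j_{G_1}(\Delta(\lambda),\nabla(\mu))$ vanishes unless $j\in\delta(\lambda,\mu)+2\mathbb Z_{\ge0}$, and it is nonzero for $j=\delta(\lambda,\mu)<\infty$. If $\lambda\ne\mu$, then $\kappa_1(\Delta(\lambda),\nabla(\mu))=\delta(\lambda,\mu)$.*
2. *For partitions $\lambda,\mu$ we have $\mathsf i(S_\lambda,1)=\mathsf p(W_\lambda,1)=\operatorname{leg}(\lambda)$, and*
$$c_1(W_\lambda,S_\mu)=\begin{cases}\delta(\lambda,\mu)&\lambda\ne\mu,\\ 2\operatorname{leg}(\lambda)&\lambda=\mu.\end{cases}$$

Even in the stable range, the gain over (2) is unbounded. For $\lambda=(pa)$ and $\mu=(1^{pa})$, the bound (2) is $p-1$, while the true value is $a(p-1)$. We claim no novelty for the special values of $\mathsf i(S_\lambda,1)$ computed in [T1, T2].

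For a $p$-core $\lambda$ with $\ell(\lambda)\le n$, the linkage principle gives $\Delta(\lambda)=\nabla(\lambda)=L(\lambda)$. Let $m_j$ be the number of its beads congruent to $j$, for $0\le j<p$. Let $\mathcal O_\lambda\subset\mathfrak g$ be the nilpotent orbit whose $i$-th Jordan block has size $\#\{j:m_j\ge i\}$. In particular $\overline{\mathcal O}_0=\{x:x^p=0\}$.

**Theorem C.** *Let $k$ be algebraically closed, let $n\ge2$, and let $L=L(\lambda)$ for a $p$-core $\lambda$. Then $\operatorname{Ext}^{\rm odd}_{G_1}(L,L)=0$, and there is an isomorphism of graded $G$-algebras*
$$\operatorname{Ext}^{2*}_{G_1}(L,L)^{(-1)}\cong k[\overline{\mathcal O}_\lambda].$$
*The cup product $H^*(G_1,k)\to\operatorname{Ext}^*_{G_1}(L,L)$ is restriction of functions from $\overline{\mathcal O}_0$. Hence $\kappa_1(L,L)=2d-1$, where $d\le\infty$ is the least degree of a form vanishing on $\mathcal O_\lambda$ but not on $\mathcal O_0$.*

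**Sharpness of Theorem A.** Take $n=pm$ and $\lambda=(1)$. Here $c_1=\infty$ and $s_n=n-1$. The rank of $x^{p-1}$ is $m$ on $\mathcal O_0$ and $m-1$ on $\mathcal O_\lambda$. Its $m\times m$ minors give $d\le m(p-1)$, so
$$n-1\le\kappa_1(V,V)\le 2n(p-1)/p-1.$$
Thus a restriction linear in $n$ is necessary for every $p$, and $s_n$ is attained for $p=2$ and every even $n$.

We do not determine the best slope for odd $p$. Nor do we compute Touzé's constants for simple functors or for $r>1$.

We use the standard facts on good filtrations and tilting modules from [J, II.4 and II.E].

## 2. Test modules

Write $\cup_Z$ for the map (1) with $X=k$ and $Y=Z$.

**Lemma 1.** *The number $\kappa_r(M,M')$ is the connectivity of*
$$\operatorname{Ext}^*_G(M,M')\otimes H^*(G_r,k)\to\operatorname{Ext}^*_{G_r}(M,M').\tag{3}$$
*If every simple module embeds in some member of a family $\mathcal Z$, then $\kappa_r(M,M')$ is the infimum of the connectivities of the $\cup_Z$ with $Z\in\mathcal Z$.*

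*Proof.* Let $J$ be an injective resolution of $k$, and put $E=\operatorname{Ext}^*_G(M,M')$. Choose cocycles in $(M^*\otimes M'\otimes J)^G$ representing a basis of $E$. They define a map of complexes of injective modules
$$E\otimes J\to M^*\otimes M'\otimes J\otimes J.$$
Let $C$ be its cone and put $D=(C^{G_r})^{(-r)}$. This is a bounded below complex of injectives, because taking $G_r$-invariants is right adjoint to inflation.

Injective $G$-modules are $G_r$-injective. So the connectivity of (3) is the least $m$ with $H^m(D)\neq0$. The cone computing (1) is
$$\operatorname{Hom}_G(X^{(r)},C\otimes Y^{(r)})=\operatorname{Hom}_G(X,D\otimes Y).$$
Its cohomology vanishes below degree $m$, and in degree $m$ it is $\operatorname{Hom}_G(X,H^m(D)\otimes Y)$. If $m<\infty$, choose a simple $L\subset H^m(D)$ and a $Z\in\mathcal Z$ containing $L^*$. Then $(H^m(D)\otimes Z)^G\ne0$. ∎

For $a,b\ge0$ put $U=V^{\oplus a}\oplus V^{*\oplus b}$ and $P=P_{a,b}=S^*(U)$. This is the coordinate ring of the space of pairs of matrices $(x,y)$ of sizes $a\times n$ and $n\times b$. Let $z_{ij}\in P^G$ be the entries of $xy$, and put
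$$Q=Q_{a,b}=P/(z_{ij}).$$
These rings are classical; compare [SSW].

**Lemma 2.** *If $a+b\le n+1$, the $z_{ij}$ form a regular sequence. Every simple module embeds in some $Q_{a,b}$ with $a+b=n$.*

*Proof.* We may extend scalars. The locus where $xy=0$ and $\operatorname{rank}x=t$ has codimension $(a-t)(n-t)+tb$. This is at least $ab$ if $a+b\le n+1$, which proves the first claim.

Now let $a+b=n$. The codimension exceeds $ab$ when $t<a$, and the same holds for the loci where $\operatorname{rank}y<b$. So the locus where $x$ and $y$ have full rank is dense in $\operatorname{Spec}Q$. It is smooth, so the complete intersection $Q$ is reduced. This locus is the image of
$$g\mapsto(\text{first $a$ rows of }g,\ \text{last $b$ columns of }g^{-1}).$$
Hence $Q$ embeds in $k[G]$, with $G$ acting by right translation.

Let $d_i$ be the leading principal minor of $g$ of size $i$, with $d_0=1$. Then $Q$ contains $d_i$ for $i\le a$. By Jacobi's identity for the minors of $g^{-1}$, it contains $d_i/d_n$ for $i\ge a$. Given a dominant weight $\gamma$, let $a$ be its number of positive entries. The function $\prod_i(d_i/d_{i-1})^{\gamma_i}$ is then a monomial in these elements. It is the highest weight vector of $\nabla(\gamma)\subset k[G]$, so it generates $L(\gamma)$. ∎

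## 3. A stability theorem that is uniform in the twist

For a cohomological functor $\mathcal F^*$ on a bounded derived category, put $h(K)=\inf\{j:\mathcal F^j(K)\neq0\}$. If $K$ is a bounded complex in degrees $\ge0$, the triangle $(\tau_{\ge1}K)[-1]\to H^0K\to K$ gives
$$h(H^0K)\ge\min\Big\{\min_{j\ge0}\big(h(K^j)+j\big),\ \min_{j\ge1}\big(h(H^jK)+j+1\big)\Big\}.\tag{4}$$
This applies to $h=-w$, by taking $\mathcal F^j=\bigoplus_\mu\operatorname{Ext}^{j+\ell(\mu)}(L_\mu,-)$.

As in [FS, §4], we use the de Rham complex $\Omega^j(U)=S^*(U)\otimes\Lambda^jU$. Its differential is linear over $S^*(U)^{(1)}$. Cartier's theorem gives a natural $S^*(U)^{(1)}$-linear isomorphism $H^j\Omega(U)\cong\Omega^j(U)^{(1)}$.

Write $S^m_a=S^m(-\otimes k^a)$.

**Lemma 3.** *Let $A,B$ be nonzero homogeneous functors, with $B$ of degree $m$.*

1. *$B$ has a finite injective resolution whose $j$-th term is a summand of a sum of copies of $S^m_{w(B)+j}$.*
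2. *$w(A\otimes B)\le w(A)+w(B)$.*
3. *$w(B^{(1)})\le w(B)$.*

*Proof.* The functor $S^m_a$ is injective. Its socle contains a simple $L_\mu$ of degree $m$ exactly when $L_\mu(k^a)\neq0$, that is, when $\ell(\mu)\le a$. Thus $w(S^m_a)\le a$, and the minimal injective resolution satisfies part 1. Part 2 follows by tensoring resolutions and using (4), since $S^m_a\otimes S^{m'}_{a'}$ is a summand of $S^{m+m'}_{a+a'}$.

For part 3, let $\varepsilon\ge0$ be the least integer such that $w(B^{(1)})\le w(B)+\varepsilon$ for all nonzero $B$ of degree $m$. It exists, since $w(B^{(1)})\le pm$. Suppose $\varepsilon>0$.

Consider the part of $\Omega(-\otimes k^a)$ of polynomial degree $pm$. Its $j$-th term has row number at most $a+j$, by part 2. Its $j$-th cohomology has row number at most $a+j+\varepsilon$. So (4) gives
$$w\big((S^m_a)^{(1)}\big)\le a+\varepsilon-1.$$
Twisting the resolution in part 1 and using (4) again gives $w(B^{(1)})\le w(B)+\varepsilon-1$ for all $B$. This contradicts minimality. ∎

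The projections $k^{n+1}\to k^n$ and $(k^{n+1})^*\to(k^n)^*$ define restriction maps from the cohomology of $GL_{n+1}$ to that of $GL_n$. They are compatible with cup products.

**Proposition 4.** *Let $a+b\le n+1$ and $r\ge0$, and let $A,B$ be nonzero homogeneous functors. The restriction map from rank $n+1$ to rank $n$ on cohomology with coefficients in*
$$A(V^*)\otimes B(V)\otimes Q_{a,b}^{(r)}$$
*is $(2n+1-a-b-w(A)-w(B))$-connected.*

*Proof.* Consider the abelian category whose objects consist of a $GL_{n+1}$-module, a $GL_n$-module, and a $GL_n$-map from the first to the second. All constructions below take place in this category. We use (4) for relative cohomology, meaning the cohomology of the fibre of the restriction map of Hochschild complexes. Then $h\ge0$ on objects, and the connectivity of restriction is $h-1$.

Put $\langle A,B\rangle=A(V^*)\otimes B(V)$ and $e(A,B)=2n+2-a-b-w(A)-w(B)$. We prove
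$$h\big(\langle A,B\rangle\otimes Q^{(r)}\big)\ge e(A,B)\tag{5}$$
for all $A,B$, by induction on $r$.

*The case $r=0$.* Each $P_{a',b'}$ has a good filtration, and so has no higher cohomology. If $\min(a',b')\le n$, its invariant ring in both ranks is the polynomial ring on the $z_{ij}$ [DP]. In that case $h(P_{a',b'})=\infty$.

We claim that
$$h(\langle S^m_u,S^{m'}_v\rangle\otimes Q)\ge 2n+2-a-b-u-v.$$
There is nothing to prove if the right side is $\le0$. Otherwise $\min(a+v,b+u)\le n$. By Lemma 2, the Koszul complex gives a finite resolution of our object by sums of summands of $P_{a+v,b+u}$. So $h=\infty$, and the claim holds. Now (5) follows from Lemma 3(1) and (4).

*The case $r\ge1$.* Put $K=Q^{(1)}\otimes_{P^{(1)}}\Omega(U)$. The bounded complex $\Omega(U)$ and its cohomology are free over $P^{(1)}$. Hence
$$K^j=P/(z_{il}^{\,p})\otimes\Lambda^jU,\qquad H^jK=(Q\otimes\Lambda^jU)^{(1)}.$$
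By Lemma 2, the powers of the ideal $(z_{il})$ give a finite filtration of $P/(z_{il}^{\,p})$ whose quotients are sums of copies of $Q$. By Lemma 3(3), every Frobenius twist of $\Lambda^jU$ is a sum of objects $\langle A',B'\rangle$ with $w(A')+w(B')\le j$.

Let $\varepsilon\ge0$ be the least integer such that (5) holds for all $A,B$ with $e(A,B)-\varepsilon$ on the right. It exists because $h\ge0$ and $e(A,B)\le2n+2$. For $\tilde K=\langle A,B\rangle\otimes K^{(r-1)}$, the induction hypothesis and the definition of $\varepsilon$ give, respectively,
$$h(\tilde K^j)\ge e(A,B)-j,\qquad h(H^j\tilde K)\ge e(A,B)-j-\varepsilon.$$
Since $H^0\tilde K=\langle A,B\rangle\otimes Q^{(r)}$, inequality (4) yields
$$h\big(\langle A,B\rangle\otimes Q^{(r)}\big)\ge e(A,B)-\max(0,\varepsilon-1).$$
Minimality forces $\varepsilon=0$. ∎

## 4. Proof of Theorem A

Write $c=c_r(F,F')$. The ring $Q$ is bigraded by the degrees in $V$ and in $V^*$. Let $Q^{i,j}$ denote its components.

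**Lemma 5.** *Fix $a,b,i,j$. In all sufficiently large ranks, $\cup_{Q^{i,j}}$ is $c$-connected.*

*Proof.* Put $\mathcal X=\Gamma^*(-\otimes k^b)^{(r)}$ and $\mathcal Y=S^*(-\otimes k^a)^{(r)}$. Taking direct sums over homogeneous components, put
$$\mathcal H=\operatorname{Ext}^*_{\mathcal P}(\mathcal X,\mathcal Y),\qquad \mathcal M=\operatorname{Ext}^*_{\mathcal P}(F\otimes\mathcal X,F'\otimes\mathcal Y).$$
By [FFSS, Theorem 4.5] and the exponential property, $\mathcal H$ is the symmetric algebra on the evenly graded space $\operatorname{Ext}^*(I^{(r)},I^{(r)})\otimes k^{ab}$. Here $I$ is the identity functor. The generators of cohomological degree zero are the entries $z$ of $xy$.

Applying the sum–diagonal adjunction [T1, §2] twice identifies $\mathcal M$ with an Ext group of functors in four variables:
$$\operatorname{Ext}^*\big(F(V_1\oplus V_2)\otimes\mathcal X(V_3\oplus V_4),\ F'(V_1\oplus V_3)\otimes\mathcal Y(V_2\oplus V_4)\big).$$
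The exponential property and the Künneth formula split off the variable $V_4$. This gives $\mathcal M\cong\mathcal M_0\otimes\mathcal H$, where
$$\mathcal M_0=\operatorname{Ext}^*\big(F(V_1\oplus V_2)\otimes\mathcal X(V_3),\ F'(V_1\oplus V_3)\otimes\mathcal Y(V_2)\big).$$

The adjunction isomorphism sets all variables equal, then composes with the diagonals in the source and the sums in the target. On $\mathcal X$ and $\mathcal Y$ these maps are the comultiplication and the multiplication. So $\mathcal M_0\otimes\mathcal H\to\mathcal M$ is $\mathcal H$-linear.

The summand of $\mathcal M_0$ in which $\mathcal X$ and $\mathcal Y$ have degree zero is $\operatorname{Ext}^*(F,F')$, and on this summand the map is the cup product. Therefore the cup product $\operatorname{Ext}^*(F,F')\otimes\mathcal H\to\mathcal M$ is injective, and its cokernel $\mathcal C$ is free over $\mathcal H$. In particular $\mathcal C$ is free over $k[z]$. By the definition of $c$, it vanishes in cohomological degrees $<c$.

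Now take the rank large, and resolve $Q^{i,j}$ by its Koszul complex, which has terms $P^{i-t,j-t}\otimes\Lambda^t(k^{ab})$. Apply the exact functor $Z\mapsto(D\otimes Z)^G$ from the proof of Lemma 1. By [FS, 3.13], the first page of the resulting spectral sequence is the $(i,j)$-component of the Koszul complex of the $z$'s on $\mathcal C$. By freeness, this has homology only for $t=0$. So the cohomology of the cone of $\cup_{Q^{i,j}}$ is a component of $\mathcal C/(z)\mathcal C$. It vanishes in degrees $<c$. ∎

*Proof of Theorem A.* The statement is trivial if $F$ and $F'$ are both constant, so assume $w(F^\sharp)+w(F')\ge1$. Write $\kappa(N)$ for $\kappa_r(F(k^N),F'(k^N))$, and put $s=s_n$.

Let $a+b\le n+1$ and $N>n$. Write $\cup^N$ for $\cup_Q$ in rank $N$. Let $\sigma$ and $\tau$ be the restriction maps from rank $N$ to rank $n$ on its source and target, so that
$$\tau\circ\cup^N=\cup^n\circ\sigma.$$
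Apply Proposition 4 one rank at a time. It shows that $\tau$ is $(s+n-a-b)$-connected. It also shows that the two tensor factors of $\sigma$ are $(s+n)$-connected and $(2n+1-a-b)$-connected. Hence $\sigma$ is $(s+1+n-a-b)$-connected.

First take $a+b=n$. Then $\sigma$ is bijective in degrees $\le s$ and $\tau$ is $s$-connected. For each component of $Q$, choose $N$ large and apply Lemma 5. It follows that $\cup^n$ is $\min(c,s)$-connected. Lemmas 1 and 2 give
$$\kappa(n)\ge\min(c,s).$$

Next take $a+b=N=n+1$. Then $\sigma$ is $s$-connected and $\tau$ is injective in degrees $<s$. Put $m=\min(\kappa(n),s)$. The composite $\tau\circ\cup^{n+1}=\cup^n\circ\sigma$ is $m$-connected, and so $\cup^{n+1}$ is $m$-connected. Lemmas 1 and 2, in rank $n+1$, give $\kappa(n+1)\ge m$.

Since $s_n$ increases with $n$, iteration gives $\kappa(N)\ge m$ for all $N\ge n$. Every cup product in $\mathcal P$ agrees with one for $GL_N$ with $N$ large. Therefore
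$$c\ge\min(\kappa(n),s).$$
The two inequalities prove the equality in the theorem. The last assertion follows from (2). ∎

## 5. Proof of Theorem B

Call a module *basic* if it has the form
$$T=\Lambda^{a_1}V\otimes\dots\otimes\Lambda^{a_l}V\otimes{\det}^{-e}.$$
Every indecomposable tilting module is a summand of a basic one.

**Lemma 6.** *Every finite-dimensional module embeds in a finite sum of basic modules. Moreover, $\operatorname{Ext}^j_{G_1}(M,M')$ is spanned by the classes $(1\otimes\xi)\operatorname{res}(x)$, where $T$ is basic, $\xi\in T^*$ and $x\in\operatorname{Ext}^j_G(M,M'\otimes T^{(1)})$.*

*Proof.* Let $Z$ be finite-dimensional, and let $St$ be a sufficiently high Steinberg module. By the tensor identity and Kempf's theorem, $Z\otimes St$ and its dual have good filtrations. So $Z\otimes St\otimes St^*$ is a tilting module, and it contains $Z$.

Shapiro's lemma gives $\operatorname{Ext}^j_{G_1}(M,M')=\operatorname{Ext}^j_G(M,M'\otimes k[G]^{(1)})$. Each class comes from some finite-dimensional $Z\subset k[G]$. As $k[G]$ is injective, this inclusion factors through a sum of basic modules. ∎

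A *move of size $a$* on a set of beads adds $p$ simultaneously to $a$ of them, subject to the resulting positions being distinct. Its *weight* is the number of pairs of beads whose order it reverses. A *path* is a sequence of moves, and its weight is the sum of their weights. This is the abacus form of the ribbon tableaux and spin statistic of [LLT]. Their relation to Kazhdan–Lusztig polynomials is in [LT].

**Proposition 7.** *For $T$ as above, $\dim\operatorname{Ext}^j_G(\Delta(\lambda),\nabla(\mu)\otimes T^{(1)})$ is the number of paths of weight $j$ from $\beta(\mu)$ to $\beta(\lambda)+pe$ with moves of sizes $a_1,\dots,a_l$. The weight of every such path lies in $\delta(\lambda,\mu)+2\mathbb Z_{\ge0}$.*

*Proof.* A move never reverses two beads of the same residue. So every such path induces the matching. Each inverted pair is reversed an odd number of times, and each other pair an even number of times. This proves the second assertion.

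By the tensor identity and Kempf's theorem, $\nabla(\mu)\otimes(\Lambda^aV)^{(1)}$ is an iterated extension, in the derived category, of the complexes $R\operatorname{ind}(\mu+p\gamma)$. Here induction is from the Borel subgroup, and $\gamma\in\{0,1\}^n$ has $a$ nonzero entries.

Put $\rho=(n-1,\dots,0)$ and $v=\mu+\rho+p\gamma$. If $i<i'$ and $v_i\le v_{i'}$, then $v_{i'}-v_i<p$. Sort $v$ into decreasing order by swapping adjacent increasing pairs. Each swap involves a difference less than $p$, and for such differences Bott's rule holds in characteristic $p$ [J, II.5.4]. That is, a swap shifts cohomology by one degree, and two equal adjacent entries force it to vanish.

Hence $R\operatorname{ind}(\mu+p\gamma)=0$ unless $\gamma$ defines a move. If it defines a move of weight $j$ ending at $\beta(\nu)$, the complex is $\nabla(\nu)[-j]$.

By iteration, $\nabla(\mu)\otimes T^{(1)}$ is an iterated extension of shifted induced modules, one for each path. Now $R\operatorname{Hom}_G(\Delta(\lambda),\nabla(\nu))$ is $k$ if $\nu=\lambda$ and zero otherwise. So the complex we want is an iterated extension of copies of $k[-j]$, one for each path of weight $j$ ending at $\beta(\lambda)+pe$. All these $j$ have the same parity, so all connecting maps vanish. ∎

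**Proof of B(1).** The vanishing follows from Lemma 6 and Proposition 7.

Suppose $\delta=\delta(\lambda,\mu)$ is finite. Choose $e$ so large that the matching $\beta(\mu)\to\beta(\lambda)+pe$ has the form $x\mapsto x+pd_x$ with all $d_x\ge0$. At time $t=0,1,\dots$, place the bead $x$ at $x+p\min(t,d_x)$. The difference between any two beads is monotone in $t$. So beads of equal residue never collide, and only inverted pairs cross, once each.

This is a path of weight $\delta$. Thus $\operatorname{Ext}^\delta_G(\Delta(\lambda),\nabla(\mu)\otimes T^{(1)})\ne0$ for some $T$. The Hochschild–Serre spectral sequence and the vanishing below $\delta$ give $\operatorname{Ext}^\delta_{G_1}(\Delta(\lambda),\nabla(\mu))\neq0$.

If $\lambda\ne\mu$, the source of (3) is zero, and Lemma 1 gives $\kappa_1=\delta$. ∎

**Proof of B(2).** For $\lambda\neq\mu$, let $n\to\infty$ in Theorem A. This gives $c_1(W_\lambda,S_\mu)=\delta(\lambda,\mu)$.

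*The value of $\mathsf i(S_\lambda,1)$.* Hooks of length $p$ in $\lambda$ correspond to beads $x\ge p$ with $x-p\notin\beta(\lambda)$. The leg length is the number of beads strictly between $x-p$ and $x$. If $\nu$ is obtained by removing such a hook, then $\delta(\nu,\lambda)$ is its leg length. By (2), $\mathsf i(S_\lambda,1)\le c_1(W_\nu,S_\lambda)$. Hence $\mathsf i(S_\lambda,1)\le\operatorname{leg}(\lambda)$.

Conversely, by [T1, Proposition 7.1], $\mathsf i(S_\lambda,1)$ is the least degree in which $\operatorname{Ext}^*(-,S_\lambda)$ is nonzero on a certain sum of functors of the form $I^{\otimes d_0}\otimes X^{(1)}$, with $d_0<|\lambda|$. Since $I^{\otimes d_0}$ has a Weyl filtration, it suffices to show that $\delta(\nu,\lambda)\ge\operatorname{leg}(\lambda)$ for all partitions $\nu$ with $|\nu|<|\lambda|$.

Assume the matching $\beta(\lambda)\to\beta(\nu)$ exists. Let $pt$ be the largest amount by which it lowers a bead, so that $t\ge1$. Let $x$ be the smallest bead lowered by $pt$. Then $x\ge p$. Also $x-p$ is not a bead, since it would be lowered by at least $pt$. So $x$ defines a hook.

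Every bead $y$ with $x-p<y<x$ is lowered by at most $p(t-1)$. It therefore ends above $x-pt$ and forms an inversion with $x$. So $\delta(\nu,\lambda)$ is at least the leg length of this hook. This proves $\mathsf i(S_\lambda,1)=\operatorname{leg}(\lambda)$, and duality gives the value of $\mathsf p(W_\lambda,1)$.

*The case $\lambda=\mu$.* By (2), $c_1(W_\lambda,S_\lambda)\ge2\operatorname{leg}(\lambda)$. For the reverse inequality take $X=Y=I$ and $n\ge|\lambda|+p$. Apply Proposition 7 with $T=V\otimes\Lambda^{n-1}V\otimes\det^{-1}=V\otimes V^*$.

A path from $\beta(\lambda)$ to $\beta(\lambda)+p$ first moves one bead $x$ with $x+p\notin\beta(\lambda)$, and then moves all the others. Its weight is $2j$, where $j$ is the number of beads strictly between $x$ and $x+p$.

For $y\ge p-1$ put $f(y)=|\beta(\lambda)\cap(y-p,y]|$. As $y$ increases, $f$ goes from $p$ to $0$ in steps of size at most one. Its steps from $j+1$ to $j$ correspond to the paths of weight $2j$. Its steps from $j$ to $j+1$ correspond to the $p$-hooks of leg length $j$. So for $0\le j<p$,
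$$\dim\operatorname{Ext}^{2j}(W_\lambda\otimes I^{(1)},S_\lambda\otimes I^{(1)})=1+\#\{p\text{-hooks of }\lambda\text{ of leg length }j\}.$$
The source of the cup product is one-dimensional in this degree, by the case $\lambda=0$. So surjectivity fails in degree $2\operatorname{leg}(\lambda)$ when this is finite. ∎

## 6. Proof of Theorem C

Write $\mathcal O=\mathcal O_\lambda$, and let $\mathfrak a\subset S=S^*(\mathfrak g^*)$ be the ideal of $\overline{\mathcal O}$. We untwist $G_1$-cohomology throughout. The Hochschild map $\mathfrak g^*\to H^2(G_1,k)$ induces maps of $G$-algebras
$$\theta:S\to H^{2*}(G_1,k)\to\operatorname{Ext}^{2*}_{G_1}(L,L).$$
We use three published results.

* **(a)** The variety $\overline{\mathcal O}$ is normal, and $(\mathfrak g,\overline{\mathcal O})$ is a good pair. In particular $\mathfrak a$ has a good filtration (Donkin [Do]).
* **(b)** The support variety of $L=\nabla(\lambda)$, which is the zero set of $\ker\theta$, is $\overline{\mathcal O}$ (Jantzen [J2]; see also [NPV, 6.2.1]). In particular $\ker\theta\subset\mathfrak a$.
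* **(c)** There are classes $u_i\in H^{2i}(G,\Gamma^i(\mathfrak g)^{(1)})$, with $u_1\ne0$, such that $u_i$ maps to $u_1^{\cup i}$ under $\Gamma^i\mathfrak g\subset\mathfrak g^{\otimes i}$ (Touzé [T3]).

Odd vanishing is a case of Theorem B(1). It remains to show that $\theta$ is surjective with kernel $\mathfrak a$. Let $T$ be a basic module, and put $H_\lambda=\prod_jGL_{m_j}\subset G$.

**Step 1: $\dim\operatorname{Ext}^*_G(L,L\otimes T^{(1)})=\dim T^{H_\lambda}$.**

Since $\lambda$ is a core, its beads of residue $j$ are $j,j+p,\dots,j+(m_j-1)p$. Sets of beads with these residue counts correspond to dominant weights of $H_\lambda$, and $\beta(\lambda)$ corresponds to $0$. A move of size $a$ adds vertical strips of total size $a$. This is Pieri's rule for tensoring with the restriction of $\Lambda^aV$ to $H_\lambda$.

So the total number of paths in Proposition 7 is the multiplicity of $k$ in a good filtration of $T|_{H_\lambda}$. That multiplicity is $\dim T^{H_\lambda}$.

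**Step 2: $\dim(T\otimes k[\overline{\mathcal O}])^G\ge\dim T^{H_\lambda}$.**

We use a standard degeneration of semisimple orbits. Choose distinct scalars $\zeta_0,\dots,\zeta_{p-1}$. Let $x_t$ be the block diagonal matrix whose $i$-th block has diagonal entries $t\zeta_j$, for the $j$ with $m_j\ge i$, and superdiagonal entries $1$. Let $C_t$ be its centralizer in $G$. Then $x_0\in\mathcal O$, and $C_t$ is conjugate to $H_\lambda$ for $t\neq0$.

The commutant of $x_t$ has dimension $\sum m_j^2$ for every $t$. So the commutants form a vector bundle over the line, and every element of $C_0$ extends to a local section $t\mapsto g_t\in C_t$. It follows that the limit as $t\to0$ of the subspaces $T^{C_t}$, taken in the Grassmannian, is fixed by $C_0$. Hence $\dim T^{C_0}\ge\dim T^{H_\lambda}$.

The centralizer $C_0$ is smooth, and the boundary of $\mathcal O$ has codimension at least two. By normality, $k[\overline{\mathcal O}]=k[G/C_0]$. So $(T\otimes k[\overline{\mathcal O}])^G=T^{C_0}$.

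**Step 3: comparison of dimensions.**

We have $H^1(G_1,k)=0$ by Theorem B(1), and $H^{>0}(G,\mathfrak g)=0$. So the Hochschild–Serre spectral sequence gives
$$H^2(G,\mathfrak g^{(1)})\cong\operatorname{Hom}_G(\mathfrak g^*,H^2(G_1,k)).$$
This space is one-dimensional by Proposition 7. The Hochschild map is nonzero, by (b) for $\lambda=0$. After rescaling the $u_i$, we may therefore assume that $u_1$ restricts to the Hochschild map. Put $u_0=1$.

Define $\phi_T:(T\otimes S)^G\to\operatorname{Ext}^*_G(L,L\otimes T^{(1)})$ by
$$\phi_T(f)=1_L\cup f^{(1)}_*(u_i)\qquad\text{for } f\in(T\otimes S^i)^G=\operatorname{Hom}_G(\Gamma^i\mathfrak g,T).$$
By (c), the restriction of $\phi_T(f)$ to $G_1$ is $(1\otimes\theta)(f)$. So (b) gives $\ker\phi_T\subset(T\otimes\mathfrak a)^G$. By (a), $H^1(G,T\otimes\mathfrak a)=0$. Together with Steps 1 and 2 this gives
$$\operatorname{rank}\phi_T\ \ge\ \dim(T\otimes k[\overline{\mathcal O}])^G\ \ge\ \dim T^{H_\lambda}=\dim\operatorname{Ext}^*_G(L,L\otimes T^{(1)}).$$
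Equality must hold throughout. So $\phi_T$ is surjective and its kernel is $(T\otimes\mathfrak a)^G$.

**Step 4: conclusion.**

By Lemma 6, surjectivity of all the $\phi_T$ implies that $\theta$ is surjective.

Now apply the first part of Lemma 6 to the duals of the homogeneous components of $\mathfrak a$. It shows that $\mathfrak a$ is spanned by the elements $(\xi\otimes1)f$ with $T$ basic, $\xi\in T^*$ and $f\in(T\otimes\mathfrak a)^G$. For such $f$ we have $\phi_T(f)=0$, and hence $(1\otimes\theta)(f)=0$. So $\theta(\mathfrak a)=0$.

Thus $\theta$ induces the required isomorphism. By construction, $\theta$ for $\lambda$ is the composite of $\theta$ for $0$ with the cup product. So the cup product is the restriction map $k[\overline{\mathcal O}_0]\to k[\overline{\mathcal O}_\lambda]$. It is surjective, and it first fails to be injective in cohomological degree $2d$. Lemma 1 gives $\kappa_1(L,L)=2d-1$. ∎

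## References

[AJ] H. H. Andersen, J. C. Jantzen, *Cohomology of induced representations for algebraic groups*, Math. Ann. 269 (1984).

[B] C. Bendel, *Cohomology of algebraic groups, Lie algebras, and finite groups of Lie type*, arXiv:2209.01140.

[BNPP] C. Bendel, D. Nakano, B. Parshall, C. Pillen, *Cohomology for quantum groups via the geometry of the nullcone*, Mem. Amer. Math. Soc. 229 (2014).

[DP] C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976).

[De] T. Deturck, *Cohomology of $GL_d(\mathbb F)$ in non-defining characteristic via the quantum Schur algebra*, arXiv:2606.20211.

[Do] S. Donkin, *The normality of closures of conjugacy classes of matrices*, Invent. Math. 101 (1990).

[FFSS] V. Franjou, E. Friedlander, A. Scorichenko, A. Suslin, *General linear and functor cohomology over finite fields*, Ann. of Math. 150 (1999).

[FP] E. Friedlander, B. Parshall, *Cohomology of Lie algebras and algebraic groups*, Amer. J. Math. 108 (1986).

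[FS] E. Friedlander, A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. 127 (1997).

[J] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., Amer. Math. Soc., 2003.

[J2] J. C. Jantzen, *Support varieties of Weyl modules*, Bull. London Math. Soc. 19 (1987).

[KLT] S. Kumar, N. Lauritzen, J. F. Thomsen, *Frobenius splitting of cotangent bundles of flag varieties*, Invent. Math. 136 (1999).

[LLT] A. Lascoux, B. Leclerc, J.-Y. Thibon, *Ribbon tableaux, Hall–Littlewood functions, quantum affine algebras, and unipotent varieties*, J. Math. Phys. 38 (1997).

[LT] B. Leclerc, J.-Y. Thibon, *Littlewood–Richardson coefficients and Kazhdan–Lusztig polynomials*, arXiv:math/9809122.

[NPV] D. Nakano, B. Parshall, D. Vella, *Support varieties for algebraic groups*, J. Reine Angew. Math. 547 (2002).

[SSW] S. Sam, A. Snowden, J. Weyman, *Homology of Littlewood complexes*, Selecta Math. 19 (2013).

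[T1] A. Touzé, *Connectedness of cup products for polynomial representations of $GL_n$ and applications*, Ann. K-Theory 3 (2018); arXiv:1508.06049.

[T2] A. Touzé, *Computations and applications of some homological constants for polynomial representations of $GL_n$*, Contemp. Math. 705 (2018).

[T3] A. Touzé, *Universal classes for algebraic groups*, Duke Math. J. 151 (2010).
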